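\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem*{question}{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheoremstyle{subpoint}{}{}{\normalfont}{}{\bfseries}{}{5pt}{(\thmnumber{#2})}
\theoremstyle{subpoint}
\newtheorem{subpoint}[equation]{}
\newcommand{\spa}[1]{\begin{subpoint}#1\end{subpoint}}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\arch}{\mathrm{arch}}
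\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{Contractibility of Hybrid Lines and Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Lemanissier and Stevenson
on the hybrid affine line over a subfield $k$ of $\C$: it strongly deformation
retracts onto its trivially-valued fibre if $k$ is countable, and it is not
contractible if $k$ is uncountable. The proof of the first assertion applies
directly to any smooth curve, and that of the second removes their hypothesis
that $k \not\subseteq \R$. We also recover their results on affine space over
non-Archimedean bases and on the affine line over a ring of integers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a subfield of $\C$. The powers $|\cdot|^t$ of the usual absolute
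value tend to the trivial norm $|\cdot|_0$ as $t \to 0$. For $t \in [0,1]$, they
make up the Berkovich spectrum of $k$ with respect to the \emph{hybrid norm}
$\max\{|\cdot|,|\cdot|_0\}$. Analytifying a $k$-variety $X$ with respect to this
norm produces a space
$$
\lambda \colon X^{\hyb} \to [0,1].
$$
Its fibre over $t>0$ is $X(\C)$, taken modulo conjugation when $k \subseteq \R$.
Its fibre over $0$ is the analytification $X^{\triv}$ of $X$ over $(k,|\cdot|_0)$.

The construction is due to Berkovich~\cite{Ber09}, who applied it to mixed Hodge
structures. Its foundations are developed in~\cite{Poi10,LP24}, and it is used to
study degenerations in~\cite{Jon16,BJ17,Fav20}. Following a remark of Berkovich,
Lemanissier and Stevenson~\cite{LS19} considered the problem below.

\begin{question}
When does the inclusion of the fibre $X^{\triv}$ in $X^{\hyb}$ have a homotopy inverse?
\end{question}

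For the affine line, $X^{\triv}$ is a contractible tree, and their main theorem
shows that the answer depends on the cardinality of $k$. The purpose of this paper
is to give a simpler proof of that theorem, in a slightly stronger form.

\begin{thmx}\label{thmA}
For a subfield $k \subseteq \C$, the following hold.
\begin{enumerate}
\item When $k$ is countable, $\A^{1,\triv}_k$ is a strong deformation retract of
$\A^{1,\hyb}_k$, which is therefore contractible.
\item When $k$ is uncountable, $\A^{1,\hyb}_k$ is not contractible.
\end{enumerate}
\end{thmx}

This is~\cite[Theorem A]{LS19}, except that (2) is proved there only for
$k \not\subseteq \R$. We know of no other earlier proof.

In~\cite{LS19}, the retraction in (1) is built one branch of the tree at a time.
This requires a topological model of a hybrid disc, a lifting theorem for branched
covers, results on finite flat and \'etale morphisms over Banach rings, and a gluing
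lemma that gives continuity at the vertex of the tree. We replace all of these by
one estimate. For any finite set of polynomials $f$, there are explicit
homeomorphisms $\phi_s$ of $\C$, for $s \in (0,1]$, with
$$
s\log|f(\phi_s(z))| = \log|f(z)| + O(1)
$$
uniformly in $s$ and $z$. They push the fibre over $t$ down to any lower positive
level, while changing $\log |f|^t$ by only $O(t)$. If the finite set is enlarged
slowly enough on the way down, then the errors are summable, and the seminorm of
every polynomial converges locally uniformly. The limit is automatically a point of
$X^{\triv}$ that depends continuously on the starting point, and we never have to
determine which point it is.

Two ingredients of this argument have precedents in~\cite[\S\S 3.1--3.2]{LS19},
where radial power maps parametrize the hybrid disc, and where the retraction also
runs through infinitely many stages on shrinking sets $\{\lambda \leq t_n\}$. That
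bounded errors disappear after rescaling logarithms is the principle behind the
convergence of amoebae to tropical varieties~\cite{Berg71,Jon16}. Forcing an
infinite construction to converge by making its successive steps small is a
familiar device in topology; see e.g.~\cite{Bro60}.

For (2), we use the same $2$-spheres and the same countability obstruction
as~\cite[\S 3.4]{LS19}. We detect the spheres by an explicit map to $\R^3$, and we
observe that all of them lie in a continuous image of one second countable space.
This makes the retractions onto discs, the fixed point lemma, and the analysis of a
critical time of the homotopy in \emph{loc.\ cit.}\ unnecessary.

The maps $\phi_s$ exist on any compact Riemann surface. We therefore prove (1)
directly in the following generality, which includes~\cite[Theorem B]{LS19}.

\begin{thmx}\label{thmB}
Let $X$ be a smooth connected curve, projective or not, over a countable subfield
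$k \subseteq \C$. Then $X^{\triv}$ is a strong deformation retract of $X^{\hyb}$,
and both spaces are contractible.
\end{thmx}

For completeness, we also give short proofs of the two remaining theorems
of~\cite{LS19}. They play no role in the proofs of Theorems~\ref{thmA} and~\ref{thmB}.

\begin{thmx}\label{thmC}
Let $A$ be a non-Archimedean field with the hybrid norm, or a Dedekind domain with
the trivial norm. Then $\A^{n,\An}_A$ and its fibre over the trivial norm are
contractible, so the inclusion of this fibre is a homotopy equivalence.
\end{thmx}

\begin{thmx}\label{thmD}
If $A$ is the ring of integers of a number field, then $\A^{1,\An}_A$ is contractible.
\end{thmx}

For Theorem~\ref{thmC}, we use the classical homotopy that enlarges polydiscs
(cf.~\cite[\S 6.1]{Ber90}) in place of a toric skeleton. The deduction of
Theorem~\ref{thmD} from Theorems~\ref{thmA} and~\ref{thmC} is that
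of~\cite[\S 5.2]{LS19}.

\subsection{Organization}
Definitions and standard facts are collected in \S\ref{sec:prelim}.
Theorems~\ref{thmA}(1) and~\ref{thmB} are proved in
\S\S\ref{sec:power}--\ref{sec:countable}, and Theorem~\ref{thmA}(2) in
\S\ref{sec:uncountable}. Theorems~\ref{thmC} and~\ref{thmD} occupy
\S\ref{sec:nonarch} and \S\ref{sec:integers}. No result of~\cite{LS19} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hybrid Analytifications}

\spa{
Let $(A,\|\cdot\|)$ be a Banach ring and let $U = \Spec(B)$ be of finite type over
$A$. A point $x$ of $U^{\An}$ is a multiplicative seminorm $f \mapsto |f(x)|$ on $B$
that is bounded by $\|\cdot\|$ on $A$; we denote its completed residue field by
$\HH(x)$. The topology is that of pointwise convergence. Thus a map $G$ with values
in $U^{\An}$ is continuous exactly when $|f| \circ G$ is continuous for each
$f \in B$.

For a separated $A$-scheme $X$ of finite type, the spaces $U^{\An}$ attached to the
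members of an affine open cover form an open cover of a locally compact Hausdorff
space $X^{\An}$; see~\cite[\S 1]{Ber09}. Restricting seminorms to $A$ gives a
continuous map $\lambda \colon X^{\An} \to \M(A) \coloneqq \Spec(A)^{\An}$.

If $A$ is a nontrivially valued field $(k,|\cdot|)$ with its hybrid norm, then
$t \mapsto |\cdot|^t$ identifies $[0,1]$ with $\M(A)$, where $t=0$ stands for the
trivial norm. In this case we write $X^{\hyb} = X^{\An}$ and
$X^{\triv} = \lambda^{-1}(0)$.
}

\spa{\label{arch}
Suppose $k \subseteq \C$, and set $X^{\arch} = \lambda^{-1}((0,1])$. For
$z \in X(\C)$ and $t \in (0,1]$, let $\ev(z,t)$ be the seminorm
$f \mapsto |f(z)|^t$. Then $\ev$ induces a homeomorphism
$$
X^{\arch} \simeq
\begin{cases}
X(\C) \times (0,1], & k \not\subseteq \R,\\
(X(\C)/\text{conjugation}) \times (0,1], & k \subseteq \R.
\end{cases}
$$
This is standard (see~\cite[Lemma 2.1]{Ber09} for $k=\C$), and we recall the reason
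for $X = \Spec(B)$. If $\lambda(x) = t>0$, then $\HH(x)$ embeds isometrically in
$(\C,|\cdot|^t)$ by Ostrowski's theorem. On $k$ the embedding is continuous, hence
equal to the identity or to conjugation; so $\ev$ is onto. Two points of $X(\C)$
that define the same seminorm on $B$ also do so on $B \otimes_k \widehat{k}$, so
they are equal or, when $\widehat{k} = \R$, conjugate. Finally, $\ev$ is continuous,
and it is proper, hence closed, because $|f(z)| = |f(x)|^{1/\lambda(x)}$ for
$x = \ev(z,t)$.
}

\subsection{Trivially-Valued Curves}

\spa{\label{star}
Let $X$ be a smooth connected curve over $k$, with smooth projective model $Y$. By
the classification of the absolute values of $k(Y)$ that are trivial on $k$, the
points of $X^{\triv}$ are
$$
\eta_{P,r} \coloneqq r^{\ord_P(\cdot)},
$$
where $P \in Y$ is a closed point, $r \in [0,1]$, and $r>0$ if $P \notin X$. Here
$\eta_{P,0}$ is the trivial norm of the residue field at $P$. These points are
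distinct, except that every $\eta_{P,1}$ is the trivial norm $\eta$ of $k(Y)$. The
spectrum of a trivially normed Dedekind domain has the same description, with $P$
running over the nonzero prime ideals; see~\cite[\S 1.4]{Ber90}. The next lemma is
well known.
}

\begin{lemma}\label{lem:star}
The space $X^{\triv}$ is contractible, as is $\M(A,|\cdot|_0)$ for a Dedekind
domain $A$.
\end{lemma}

\begin{proof}
Let $r_P$ be the function equal to $r$ at $\eta_{P,r}$ and to $1$ at all other
points. It is continuous: on a curve, $r_P = \max\{1,|g|\}^{-1/m}$, where $g$ has a
pole of order $m \geq 1$ at $P$ and no other pole; on $\M(A)$, $r_P = \max_i |g_i|$
for finitely many generators $g_i$ of $P$. Set
$G_s(\eta_{P,r}) = \eta_{P,\max\{r,s\}}$ for $s \in [0,1]$. This preserves each
affine chart. For a nonzero regular function $f$ on the chart,
$|f| \circ G_s = \prod_P \max\{r_P,s\}^{\ord_P f}$ is a finite product of jointly
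continuous functions. Thus $G$ is a homotopy from the identity to the constant map
$\eta$.
\end{proof}

\section{Hybrid curves over Archimedean fields}

\spa{
In this section, $k$ is a subfield of $\C$, $Y$ is a smooth connected projective
curve over $k$, and $X \subseteq Y$ is a nonempty open subset. For
Theorem~\ref{thmA}, take $Y = \PP^1_k$ and $X = \A^1_k$. For real numbers
$\alpha,\beta,c \geq 0$, we write
$$
\alpha \approx_c \beta \quad\text{if}\quad e^{-c}\beta \leq \alpha \leq e^{c}\beta.
$$
}

\subsection{Radial Power Maps}\label{sec:power}

\begin{lemma}\label{lem:power}
Let $F \subseteq k(Y)^{\times}$ be finite, and let $S \subseteq Y(\C)$ be the set of
zeros and poles of its members. There are a constant $c \geq 0$ and bijections
$\phi_s$ of $Y(\C)$, for $s \in (0,1]$, such that:
\begin{enumerate}[label=(\roman*)]
\item $(s,z) \mapsto \phi_s(z)$ is continuous, and $\phi_1 = \id$;
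\item $\phi_s$ fixes $S$ pointwise, and it commutes with conjugation if
$k \subseteq \R$;
\item $|f(\phi_s(z))|^s \approx_c |f(z)|$ whenever $f \in F$ and $z$ is not a pole
of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a uniformizer $\pi_P \in k(Y)$ at each closed point $P$ lying under $S$, and
put $u_a = \pi_P/\epsilon$ for $a \in S$ above $P$. For small $\epsilon>0$, the
coordinate discs $D_a = \{|u_a| \leq 1\}$ about the points $a \in S$ are defined and
pairwise disjoint. Let $\phi_s$ be given in the coordinate of each disc by
$$
u \longmapsto u\,|u|^{1/s-1},
$$
and by the identity outside the discs. This fixes the centres and the boundary
circles, and (i) and (ii) follow; note that $\pi_P$ commutes with conjugation when
$k \subseteq \R$.

For $f \in F$, let $g$ be the function equal to $|u_a|^{\ord_a f}$ on each $D_a$ and
to $1$ elsewhere. By construction, $g(\phi_s(z))^s = g(z)$. Moreover,
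$h = \log|f| - \log g$ extends to a continuous function on the compact space
$Y(\C)$. Away from the zeros and poles of $f$, we get
$$
\bigl|\, s\log|f(\phi_s(z))| - \log|f(z)| \,\bigr|
= |s\,h(\phi_s(z)) - h(z)| \leq 2\max|h|.
$$
At a zero of $f$, both sides of (iii) vanish. Since $F$ is finite, (iii) follows.
\end{proof}

\subsection{Contractibility over a Countable Field}\label{sec:countable}

\spa{
By Lemma~\ref{lem:star}, the next statement implies Theorems~\ref{thmA}(1)
and~\ref{thmB}. The homotopy $H_\tau$ will run from $\tau = 1$ down to $\tau = 0$,
and it will take values in $\{\lambda \leq \tau\}$ at time $\tau$.
}

\begin{theorem}\label{thm:retract}
If $k$ is countable, then $X^{\triv}$ is a strong deformation retract of $X^{\hyb}$.
\end{theorem}

\begin{proof}
Fix a finite cover of $X$ by nonempty affine opens $U$; for the affine line, take
$U = X$. Write $k(Y)^{\times}$ as a union of finite sets
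$F_0 \subseteq F_1 \subseteq \cdots$, such that each point of the finite sets
$Y \setminus U$ is a zero of some member of $F_0$. Let $\phi^n_s$ and $c_n$ be given
by Lemma~\ref{lem:power} for $F_n$. By (ii), the bijections $\phi^n_s$ preserve each
$U(\C)$. Choose $1 = t_0 > t_1 > \cdots$ tending to $0$ so fast that
$\sum_n c_n t_n < \infty$.

\smallskip
\emph{Step 1: pushing down to a positive level.}
For $\tau \in (0,1]$, define $R^n_\tau \colon X^{\hyb} \to X^{\hyb}$ by
$$
R^n_\tau(x) =
\begin{cases}
x, & \lambda(x) \leq \tau,\\
\ev(\phi^n_{\tau/t}(z),\tau), & x = \ev(z,t) \text{ with } t \geq \tau.
\end{cases}
$$
The second formula is well defined and continuous in $(\tau,x)$, by~\eqref{arch} and
Lemma~\ref{lem:power}(i),(ii). The two formulas apply on closed subsets of
$(0,1] \times X^{\hyb}$ and agree where $\lambda(x) = \tau$. Hence $R^n_\tau$ is a
retraction onto $\{\lambda \leq \tau\}$ that is jointly continuous in $(\tau,x)$,
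and it preserves each $U^{\hyb}$. Taking $s = \tau/t$ in Lemma~\ref{lem:power}(iii)
and raising to the power $t$ gives
\begin{equation}\label{eq:step}
|f(R^n_\tau(x))| \approx_{c_n\lambda(x)} |f(x)|
\qquad \text{for } f \in F_n \cap \OO(U) \text{ and } x \in U^{\hyb},
\end{equation}
the case $\lambda(x) \leq \tau$ being trivial.

\smallskip
\emph{Step 2: concatenation.}
Starting from $H_1 = \id$, define inductively
$$
H_\tau = R^n_\tau \circ H_{t_n} \qquad \text{for } \tau \in [t_{n+1},t_n].
$$
We have $\lambda \circ H_\tau \leq \tau$, so the definition is consistent at
$\tau = t_n$. The resulting map is continuous on $(0,1] \times X^{\hyb}$. Each
$H_\tau$ fixes $X^{\triv}$ pointwise and preserves each $U^{\hyb}$.

\smallskip
\emph{Step 3: passage to the limit.}
Fix $U$ and a nonzero $f \in \OO(U)$, say $f \in F_N$. In the definition of
$H_\tau$, the maps $R^m$ are only applied to points with $\lambda \leq t_m$. Setting
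$\epsilon_n = \sum_{m \geq n} c_m t_m$ and applying~\eqref{eq:step} repeatedly, we
find that
$$
|f(H_\tau(x))| \approx_{\epsilon_n} |f(H_{t_n}(x))|
\qquad \text{for } n \geq N,\ 0 < \tau \leq t_n, \text{ and } x \in U^{\hyb}.
$$
The open sets $\{|f| \circ H_{t_N} < C\}$, for $C>0$, cover $U^{\hyb}$. On such a
set, for $n \geq N$ and $0<\tau \leq t_n$, it follows that
$$
\bigl|\, |f| \circ H_\tau - |f| \circ H_{t_n} \bigr|
\leq (e^{\epsilon_n}-1)\,e^{\epsilon_N} C.
$$
Since $\epsilon_n \to 0$, the functions $|f| \circ H_\tau$ converge locally
uniformly on $U^{\hyb}$ as $\tau \to 0$.

A pointwise limit of multiplicative seminorms is a multiplicative seminorm. Thus
$H_0(x) \coloneqq \lim_{\tau \to 0} H_\tau(x)$ exists in $U^{\hyb}$, and it lies in
$U^{\triv}$ because $\lambda \circ H_\tau \leq \tau$. It does not depend on $U$, as
$X^{\hyb}$ is Hausdorff. By local uniform convergence, each function
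$(\tau,x) \mapsto |f(H_\tau(x))|$ is continuous on $[0,1] \times U^{\hyb}$. Hence
$H$ is continuous on $[0,1] \times X^{\hyb}$, and it is the required strong
deformation retraction.
\end{proof}

\subsection{Non-Contractibility over an Uncountable Field}\label{sec:uncountable}

\spa{
Now let $X = \A^1_k = \Spec(k[T])$, whose closed points we identify with monic
irreducible polynomials. Let $M$ be $\C$ if $k \not\subseteq \R$, and the closed
upper half-plane if $k \subseteq \R$. By~\eqref{arch}, $\ev$ identifies
$M \times (0,1]$ with $X^{\arch}$. In both cases, every $a \in k+i$ is algebraic
over $k$, and the closed disc of radius $1$ about $a$ lies in $M$. Set
$$
W \coloneqq X^{\arch} \cup \{\eta\} \subseteq X^{\hyb}.
$$
}

\begin{lemma}\label{lem:sphere}
Let $p \in k[T]$ be the minimal polynomial of an element $a \in k+i$. Then the
inclusion $W \hookrightarrow X^{\hyb} \setminus \{\eta_{p,0}\}$ is not
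null-homotopic.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the $2$-sphere that bounds the solid cone
$\{(w,t) \in \C \times \R : |w| \leq t \leq 1\}$. Define $j \colon \Sigma \to W$ by
$j(0,0) = \eta$ and $j(w,t) = \ev(a+w,t)$ for $t>0$. To check continuity at the
apex, take a nonzero $f \in k[T]$ and write $f(a+w) = w^m g(w)$ with $g(0) \neq 0$.
Near the apex we have $|w| = t$, so $|f(j(w,t))| = t^{mt}|g(w)|^t$, which tends to
$1 = |f(\eta)|$.

Next, define $\zeta \colon X^{\hyb} \to \C$ to be $0$ on $X^{\triv}$, and
$$
\zeta(\ev(z,t)) = t\,\frac{z-a}{1+|z-a|} \qquad \text{for } z \in M.
$$
It is continuous, because it is so on the open set $X^{\arch}$ and
$|\zeta| \leq \lambda$. Consider
$$
\Phi \coloneqq (\zeta,\ \lambda - |p|) \colon X^{\hyb} \to \C \times \R = \R^3.
$$
On $X^{\arch}$, $\zeta$ vanishes only where $z=a$, and there $\lambda-|p| = t > 0$.
On $X^{\triv}$ we have $\Phi = (0,-|p|)$. So the only zero of $\Phi$ is
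$\eta_{p,0}$, and it suffices to show that
$\Phi \circ j \colon \Sigma \to \R^3 \setminus \{0\}$ is not null-homotopic.

Compare $\Phi \circ j$ with $\iota(w,t) = (w,t-\tfrac12)$. Where $w \neq 0$, the
first coordinates of both maps are positive multiples of $w$. At the two remaining
points $(0,0)$ and $(0,1)$ of $\Sigma$, we have $\Phi \circ j = 2\iota$. The
straight-line homotopy from $\Phi \circ j$ to $\iota$ therefore avoids $0$. As
$(0,\tfrac12)$ is an interior point of the cone,
$\iota \colon \Sigma \to \R^3 \setminus \{0\}$ is a homotopy equivalence. It is not
null-homotopic, since a sphere is not contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Suppose that $H \colon [0,1] \times X^{\hyb} \to X^{\hyb}$ is a homotopy from the
identity to a constant map. It induces a continuous map
$$
G \colon Z \coloneqq [0,1] \times (X^{\arch} \sqcup \{\eta\}) \longrightarrow X^{\hyb}
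$$
with image $H([0,1] \times W)$. Here $\sqcup$ is the topological disjoint union, so
$Z$ is second countable. By Lemma~\ref{lem:sphere}, the image of $G$ contains
$\eta_{p,0}$ whenever $p$ is the minimal polynomial of an element of $k+i$. There
are uncountably many such $p$. By~\eqref{star}, the sets
$$
\{x \in X^{\triv} : |p(x)|<1\} = \{\eta_{p,r} : 0 \leq r<1\}
$$
are pairwise disjoint and open in $X^{\triv}$. Their preimages are uncountably many
disjoint nonempty open subsets of the second countable space
$G^{-1}(X^{\triv}) \subseteq Z$, which is impossible.
\end{proof}

\section{Affine space over non-Archimedean base rings}\label{sec:nonarch}

\subsection{Reduction to the Base}

\begin{proposition}\label{prop:affine}
Let $A$ be a Banach ring in which every integer has norm at most $1$. Then
$\lambda \colon \A^{n,\An}_A \to \M(A)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
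Let $o$ be the section of $\lambda$ given by evaluation at the origin. We must join
the identity to $o \circ \lambda$. For $x \in \A^{n,\An}_A$, the field $\HH(x)$ is
non-Archimedean by hypothesis. By Gauss's lemma,
$\|\sum_\nu g_\nu V^\nu\|_r = \max_\nu |g_\nu| r^{|\nu|}$ is a multiplicative
seminorm on $\HH(x)[V_1,\ldots,V_n]$ for every $r \geq 0$. Let $b \in \HH(x)^n$ be
the image of the coordinates $T = (T_1,\ldots,T_n)$, and let
$\rho(x) = \max_i |T_i(x)|$. For $s \in [0,1]$, consider the two points of
$\A^{n,\An}_A$ given by
$$
f \mapsto \|f(b+V)\|_{s\rho(x)} \qquad\text{and}\qquad f \mapsto \|f(V)\|_{s\rho(x)},
$$
where the coefficients of $f \in A[T]$ are mapped to $\HH(x)$. Both expressions have
the form $\max_\nu |f_\nu(x)|(s\rho(x))^{|\nu|}$ for finitely many $f_\nu \in A[T]$
that depend only on $f$, so they are continuous in $(s,x)$. At $s=0$, the two points
are $x$ and $o(\lambda(x))$. At $s=1$ they coincide: the substitutions
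$V \mapsto V \pm b$ do not increase $\|\cdot\|_{\rho(x)}$ and are mutually inverse,
so they preserve it.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
The spectrum $\M(A)$ is an interval (or a point) in the field case, and it is
contractible in the Dedekind case by Lemma~\ref{lem:star}. Hence $\A^{n,\An}_A$ is
contractible by Proposition~\ref{prop:affine}. Its fibre over the trivial norm is
the affine space over $(\mathrm{Frac}(A),|\cdot|_0)$. The spectrum of this field is
a point, so the fibre is contractible by the same proposition. \qed

\section{The affine line over a ring of integers}\label{sec:integers}

\subsection{Proof of Theorem~\ref{thmD}}
Let $K = \mathrm{Frac}(A)$. The norm on $A$ is $\max_\sigma |\sigma(\cdot)|$, where
$\sigma$ runs over the embeddings of $K$ in $\C$. By Ostrowski's theorem, $\M(A)$ is
the union of $\M(A,|\cdot|_0)$ and of one segment
$\{|\sigma(\cdot)|^t : 0 \leq t \leq 1\}$ for each Archimedean place. These finitely
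many closed subsets meet pairwise in the trivial norm.

A seminorm on $A[T]$ that lies over one of the segments extends uniquely to $K[T]$,
and this identifies the preimage of the segment with $\A^{1,\hyb}_{\sigma(K)}$. By
Theorem~\ref{thmA}(1), this preimage strongly deformation retracts onto the fibre
over the trivial norm. Gluing these homotopies to the constant homotopy over
$\M(A,|\cdot|_0)$ deforms $\A^{1,\An}_A$ onto the affine line over $(A,|\cdot|_0)$,
which is contractible by Theorem~\ref{thmC}. \qed

\end{document}
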